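\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title[The first Neumann eigenvalue at fixed perimeter]{The first Neumann eigenvalue at fixed perimeter, without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that the first nontrivial Neumann eigenvalue $\mu_1$ of a planar convex domain with perimeter $P$ satisfies $P^2\mu_1\leq 16\pi^2$, with equality for squares and equilateral triangles. We prove this inequality, with both equality cases, for every convex domain whose isoperimetric ratio does not lie strictly between those of the square and of the equilateral triangle. In the remaining range we prove $P^2\mu_1<17\pi^2$. The main tool is a new family of test functions, obtained by averaging the nearest point projections onto the homothetic copies of the domain.
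\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with upper bounds for $\mu_1(\Omega)$, the first nontrivial eigenvalue of the Neumann Laplacian, in terms of the perimeter $P(\Omega)$. The notation is collected in Section~\ref{sec-not}.

When the area is prescribed, the maximizer of $\mu_1$ is the disk, by the theorem of Szeg\H{o} \cite{Sz} and Weinberger \cite{W}. The corresponding problem for polygons has recently been solved by Endo and Osting \cite{EO} for convex quadrilaterals and by Luo and Xie \cite{LX} for any number of sides.

Prescribing the perimeter leads to a quite different problem. The quantity $P^2\mu_1$ is unbounded among all planar domains. Among convex domains it has a maximizer, which is not the disk \cite{HLL,BHM}. A question raised in 2009 by Laugesen, Polterovich and Siudeja (see \cite[Problem 9.2]{LS}, \cite[Open Problem 6.66]{LS2} and \cite{HLL}) suggests the following answer.

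\begin{conj}\label{conj}
Every planar convex domain satisfies
\begin{equation}\label{ineq}
P^2(\Omega)\mu_1(\Omega)\leq 16\pi^2,
\end{equation}
with equality for squares and equilateral triangles.
\end{conj}

Laugesen and Siudeja \cite{LS} proved \eqref{ineq} for triangles, and Dai and Sun \cite{DS} strengthened their result to the harmonic mean of the first two nontrivial eigenvalues. The work closest to ours is that of Henrot, Lemenant and Lucardesi \cite{HLL}. They proved \eqref{ineq} for domains with two axes of symmetry, and for domains whose minimal width is at most $4|\Omega|/P(\Omega)$. The latter class contains all centrally symmetric domains (for parallelograms see also \cite{Ra,LR}).

Much less is known for a general convex domain. Write
$$
I(\Omega):=\frac{P^2(\Omega)}{|\Omega|}
$$
for the isoperimetric ratio, which equals $16$ for the square and $12\sqrt3$ for the equilateral triangle. The Szeg\H{o}--Weinberger inequality gives \eqref{ineq} when $I(\Omega)\leq 14.82$, a range that contains neither of these two shapes. Cheng's diameter bound \cite{Ch,BB} gives $P^2\mu_1\leq 4j_{0,1}^2\pi^2\simeq 23.1\,\pi^2$. Our main result is the following.

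\begin{theorem}\label{main}
Let $\Omega$ be a planar convex domain.
\begin{enumerate}[\rm(i)]
\item If $I(\Omega)\leq 16$, then \eqref{ineq} holds, with equality only for squares.
\item If $I(\Omega)\geq 12\sqrt3$, then \eqref{ineq} holds, with equality only for equilateral triangles.
\item Whatever the value of $I(\Omega)$, one has $P^2(\Omega)\mu_1(\Omega)<17\pi^2$.
\end{enumerate}
\end{theorem}

We do not prove the whole conjecture: it remains open for $16<I(\Omega)<12\sqrt3$. In that range, (iii) shows that the frequency $\sqrt{\mu_1}$ cannot exceed the conjectured bound by more than $3.1\%$.

Parts (i) and (ii) come from two sharp inequalities, one for each of the conjectured maximizers. Here $r(\Omega)$ is the inradius.

\begin{theorem}\label{square}
Every planar convex domain satisfies
\begin{equation}\label{ineqS}
\sqrt{\mu_1(\Omega)}\,P(\Omega)+\Big(1-\frac2\pi\Big)\mu_1(\Omega)|\Omega|\leq \pi^2+2\pi,
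\end{equation}
with equality if and only if it is a square.
\end{theorem}

\begin{theorem}\label{triangle}
Every planar convex domain with $|\Omega|\geq 3\sqrt3\,r(\Omega)^2$ satisfies
\begin{equation}\label{ineqT}
\mu_1(\Omega)\leq 4\pi^2\frac{r(\Omega)^2}{|\Omega|^2},
\end{equation}
with equality if and only if it is a rectangle or an equilateral triangle.
\end{theorem}

Theorem~\ref{square} and part (iii) both rest on a new general bound on $\mu_1$. We call \emph{profile} a function $G\in C^2([0,1])$ with $G(0)=0$, $G(1)=1$, $G'(1)=0$ and $G''<0$ in $(0,1)$, and we set
\begin{equation}\label{abc}
a:=\int_0^1G'^2\dd t,\qquad b:=\int_0^1tG^2\dd t,\qquad c:=\int_0^1(3-4t)G^2\dd t.
\end{equation}
At a boundary point $y$, let $h$ and $p$ be the normal and tangential components of $y$, let $R=|y|$, and let $\rho$ be the distance from the origin to $\partial\Omega$ in the direction of the outer normal at $y$.

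\begin{lemma}\label{key}
Let $G$ be a profile and $\Omega$ a planar convex domain. For a suitable choice of the origin in $\Omega$,
\begin{equation}\label{keyeq}
\mu_1(\Omega)\int_{\partial\Omega}\big(b\,hR^2+c\,\rho p^2\big)\dd s\leq 2a\,|\Omega|.
\end{equation}
\end{lemma}

For the square and $G(t)=\sin(\pi t/2)$ this is an equality. The lemma is proved in Section~\ref{sec-gen}. The test functions are the two components of an average of the nearest point projections onto the sets $t\overline\Omega$, and the origin is chosen by a fixed point argument, as in \cite{W}. Test functions adapted to the homothetic copies of a domain are classical (see \cite{LS3} and its references), but the usual ones pay a price in energy wherever the boundary is oblique to the radius. Projections avoid this loss.

In Section~\ref{sec-square} we cut $\partial\Omega$ into the arcs on which $R$ is monotone, and show that the worst arcs are segments. In the spirit of Fejes T\'oth's decompositions into right triangles \cite{FT}, this reduces \eqref{keyeq} to an inequality in two variables. A trigonometric profile then gives Theorem~\ref{square}, and a quadratic one gives part (iii) in Section~\ref{sec-all}.

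Theorem~\ref{triangle} is proved in Section~\ref{sec-tri} by a different method. We enclose $\Omega$ in a triangle with the same incircle and compare it with an annular sector at each vertex. This extends to wedges the comparison with a rectangle in a strip made in \cite{HLL}, and is related to Buser's use of parallel curves \cite{Bu}. It settles all enclosing triangles except the nearly equilateral ones, for which we use the affine transplantation of \cite{LS}.

The proofs are not computer assisted. Two elementary computations are postponed to the Appendix.

\section{Notation and useful bounds}\label{sec-not}

\subsection*{Notation}
A convex domain is a nonempty bounded open convex subset $\Omega$ of $\R^2$. Its area is $|\Omega|$, its minimal width is $w(\Omega)$, and
$$
\mu_1(\Omega):=\min\left\{\frac{\int_\Omega|\nabla f|^2\dd x}{\int_\Omega f^2\dd x}\ :\ f\in H^1(\Omega)\setminus\{0\},\ \int_\Omega f\dd x=0\right\}.
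$$
We write $\mu_1$, $P$, $r$ when the domain is clear. On $\partial\Omega$ we denote by $\mathrm ds$ the arclength, by $n$ the outer unit normal and by $\tau$ the counterclockwise unit tangent. When $0\in\Omega$ we set, for $y\in\partial\Omega$,
$$
R=|y|,\qquad h=y\cdot n,\qquad p=y\cdot\tau,\qquad \rho=\max\{t:\ tn\in\overline\Omega\}.
$$
Thus $R^2=h^2+p^2$ and $\rho\leq h$. We shall use the formula
\begin{equation}\label{cone}
\int_\Omega f\dd x=\int_0^1t\int_{\partial\Omega}f(ty)\,h\dd s\dd t,
\end{equation}
valid whenever $0\in\overline\Omega$, and, when $0\in\Omega$, the identities
\begin{equation}\label{ids}
\int_{\partial\Omega}h\dd s=2|\Omega|,\qquad \int_{\partial\Omega}\frac{h}{R^2}\dd s=2\pi .
\end{equation}

\subsection*{Some useful bounds}
With the origin at the center of a largest inscribed disk we have $h\geq r$, so that
\begin{equation}\label{Pr}
P(\Omega)\,r(\Omega)\leq 2|\Omega|.
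\end{equation}
We also need the bound of Henrot, Lemenant and Lucardesi \cite{HLL}:
\begin{equation}\label{width}
\mu_1(\Omega)\leq \pi^2\frac{w(\Omega)^2}{|\Omega|^2},\quad\text{with equality only for rectangles.}
\end{equation}
The geometric part of the next lemma is the planar case of \cite[Theorem 4.1]{KLS}.

\begin{lemma}\label{var}
Let $x_0$ be the centroid of a convex domain $\Omega$. Then
$$
\frac1{|\Omega|}\int_\Omega|x-x_0|^2\dd x\leq\frac2{\mu_1},\qquad |y-x_0|^2\leq \frac8{\mu_1}\quad\text{for all }y\in\overline\Omega.
$$
\end{lemma}

\begin{proof}
Linear test functions show that the variance of $x\cdot e$ over $\Omega$ is at most $1/\mu_1$ for every unit vector $e$. This gives the first bound. For the second, put the origin at $y$ and take $e=x_0/|x_0|$. By \eqref{cone} and Jensen's inequality, the mean of $(x\cdot e)^2$ over $\Omega$ is at least $\frac12(\frac32|x_0|)^2$. Hence the variance is at least $|x_0|^2/8$.
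\end{proof}

Finally, for $0<u\leq v$ we set
$$
J(u,v):=\int_0^\infty\frac{\mathrm dt}{u+v\cosh t}.
$$
This function is convex and homogeneous of degree $-1$. One has $J(u,u)=1/u$ and, for $u<v$,
\begin{equation}\label{J}
J=\frac{\arccos(u/v)}{\sqrt{v^2-u^2}},\qquad \partial_uJ=\frac{uJ-1}{v^2-u^2},\qquad u\,\partial_uJ+v\,\partial_vJ=-J.
\end{equation}

\section{A general bound on $\mu_1$}\label{sec-gen}

Fix a profile $G$ and set $\varphi:=-G''$ and $k(t):=G(t)-tG'(t)$. Then
$$
G(t)=\int_0^1\min(t,t')\varphi(t')\dd t',\qquad G'(t)=\int_t^1\varphi,\qquad k'=t\varphi .
$$
In particular $k\geq0$ and $\int_0^1t\varphi\dd t=1$. Integrating by parts, we find
\begin{equation}\label{parts}
\int_0^1G\varphi=a,\quad \int_0^12(1-t)kG=c,\quad \int_0^1(1-t)k=\int_0^1(2-3t)G=:a_2,
\end{equation}
so $c>0$ and $a_2>0$. We also write $a_1:=\int_0^1tG$.

Let $K=\overline\Omega$ contain the origin, and let $\Pi_t$ be the nearest point projection onto $tK$. Our test map is
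\begin{equation}\label{F}
F(x):=\int_0^1\Pi_t(x)\,\varphi(t)\dd t .
\end{equation}
For $K=[-1,1]^2$ and $G(t)=\sin(\pi t/2)$, its components are the eigenfunctions $\sin(\pi x_1/2)$ and $\sin(\pi x_2/2)$.

\begin{lemma}\label{energy}
The map $F$ is Lipschitz and $\int_\Omega|DF|^2\dd x\leq 2a|\Omega|$.
\end{lemma}

\begin{proof}
The projection $\Pi_t$ is $1$-Lipschitz, and it is the gradient of the convex function $x\mapsto\max_{y\in tK}(x\cdot y-|y|^2/2)$. So $D\Pi_t$ is symmetric with eigenvalues in $[0,1]$ almost everywhere. Since $\Pi_t\cdot n\leq th$ on $\partial\Omega$,
$$
\int_\Omega \operatorname{tr}(D\Pi_tD\Pi_{t'})\dd x\leq\int_\Omega\operatorname{div}\Pi_t\dd x=\int_{\partial\Omega}\Pi_t\cdot n\dd s\leq 2t|\Omega| .
$$
By symmetry the left-hand side is at most $2|\Omega|\min(t,t')$. Integrate against $\varphi(t)\varphi(t')$ and use \eqref{parts}.
\end{proof}

\begin{lemma}\label{mass}
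Assume that $0\in\Omega$. Then
\begin{equation}\label{mass1}
\int_\Omega|F|^2\dd x\geq\int_{\partial\Omega}\big(b\,hR^2+c\,\rho p^2\big)\dd s,
\end{equation}
and for every unit vector $e$,
\begin{equation}\label{mass2}
\int_\Omega F\cdot e\dd x\geq 3a_1\int_\Omega x\cdot e\dd x-\frac32a_2\int_\Omega(|x|-x\cdot e)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Under Hausdorff convergence of convex bodies containing the origin in their interior, the projections converge locally uniformly, the radial functions converge uniformly, and the normals converge for almost every polar angle. All the terms above are therefore continuous, and we may assume that $\partial\Omega$ is smooth with positive curvature.

Parametrize $\partial\Omega$ by the angle $\vartheta$ of its normal, so that $\mathrm ds=\varrho\dd\vartheta$, where $\varrho$ is the radius of curvature. For fixed $t>0$, every $x\notin tK$ can be written uniquely as
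\begin{equation}\label{coord}
x=t\,y(\vartheta)+d\,n(\vartheta),\qquad d>0 .
\end{equation}
In these coordinates $\Pi_t(x)=t\,y(\vartheta)$, and the area element is $(t\varrho+d)\dd\vartheta\dd d$.

\smallskip
\emph{Step 1: the motion of the projection.} Fix $x=t_0y_0$ with $y_0\in\partial\Omega$ and $0<t_0<1$. For $0<t\leq t_0$, regard $\vartheta,d,y,n,\tau,p,\varrho$ as functions of $t$ through \eqref{coord}. We have $x\cdot n>0$ and $x\cdot\tau=tp$, and differentiating \eqref{coord} gives
$$
\vartheta'=-\frac{p}{t\varrho+d}.
$$
If $p$ vanishes for one value of $t$, then $x$ is a positive multiple of both $y$ and $n$, and $\vartheta$ is constant. Otherwise $p$ keeps its sign, and $\vartheta$ is monotone and stays in an interval of length $\pi/2$. In both cases $p(t)\,n(t')\cdot\tau(t)\leq0$ for $t\leq t'\leq t_0$. Now $\Pi_{t'}(x)$ equals $x-d(t')n(t')$ for $t'\leq t_0$, and equals $x$ for $t'\geq t_0$. Hence
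\begin{equation}\label{mono}
p(t)\,\Pi_{t'}(x)\cdot\tau(t)\geq t\,p(t)^2\qquad\text{for all }t'\in[t,1].
\end{equation}

\smallskip
\emph{Step 2: pointwise estimates.} Set
$$
F_t:=k(t)y(t)+\int_t^1\Pi_{t'}(x)\varphi(t')\dd t' .
$$
Then $F_t\to F(x)$ as $t\to0$, while $F_{t_0}=G(t_0)y_0$ and
$$
\frac{\mathrm d}{\mathrm dt}F_t=k\,\frac{\mathrm dy}{\mathrm dt}=-\frac{k\varrho p}{t\varrho+d}\,\tau .
$$
Moreover, \eqref{mono} gives $p\,F_t\cdot\tau\geq(k+tG')p^2=Gp^2$. Therefore
\begin{align*}
F(x)&=G(t_0)y_0+\int_0^{t_0}\frac{k\varrho p}{t\varrho+d}\,\tau\dd t,\\
|F(x)|^2&\geq G(t_0)^2|y_0|^2+\int_0^{t_0}\frac{2kG\varrho p^2}{t\varrho+d}\dd t .
\end{align*}

\smallskip
\emph{Step 3: integration.} We integrate over $x\in\Omega$. For the first terms we use \eqref{cone}. For the second terms we fix $t$ and use the coordinates \eqref{coord}, whose Jacobian cancels the denominator. With $\delta(t,y):=\max\{d:\ ty+dn\in K\}$, we obtain
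\begin{align*}
\int_\Omega F\dd x&=3a_1\int_\Omega x\dd x+\int_{\partial\Omega}p\,\tau\int_0^1k\,\delta\dd t\dd s,\\
\int_\Omega|F|^2\dd x&\geq b\int_{\partial\Omega}hR^2\dd s+\int_{\partial\Omega}p^2\int_0^12kG\,\delta\dd t\dd s .
\end{align*}
By convexity, $(1-t)\rho\leq\delta\leq(1-t)h$. The lower bound and \eqref{parts} give \eqref{mass1}. For \eqref{mass2}, use the upper bound, the inequality
$$
p\,\tau\cdot e=(y\cdot\tau)(e\cdot\tau)\geq-\tfrac12(|y|-y\cdot e),
$$
and the identity $\int_{\partial\Omega}(|y|-y\cdot e)h\dd s=3\int_\Omega(|x|-x\cdot e)\dd x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
For $O\in K$, let $F_O$ be the map \eqref{F} built with $O$ as the origin, and let $m(O)$ be its mean over $\Omega$. Since $\int_0^1t\varphi=1$ and $K$ is convex, $F_O$ takes its values in $K-O$. Hence $O\mapsto O+m(O)$ maps $K$ continuously into itself, and Brouwer's theorem gives a point $O$ with $m(O)=0$.

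This point is not on $\partial\Omega$. Otherwise, let $n$ be an outer normal at $O$, and take $O$ as the origin. For $x\in\Omega$ we have $\Pi_t(x)\cdot n\leq0$ for all $t$, and $\Pi_t(x)\cdot n=x\cdot n<0$ for $t$ close to $1$. This would give $m(O)\cdot n<0$.

With $O$ as the origin, both components of $F$ have zero mean. Thus $\mu_1\int_\Omega|F|^2\leq\int_\Omega|DF|^2$, and we conclude by Lemmas~\ref{energy} and~\ref{mass}.
\end{proof}

We shall need to know that this origin is not far from the centroid.

\begin{lemma}\label{radius}
Assume that the profile satisfies
\begin{equation}\label{cond}
\int_0^1tG\dd t\geq\frac58\int_0^1G\dd t .
\end{equation}
Then, with the origin just constructed, $R<2.96/\sqrt{\mu_1}$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Condition \eqref{cond} means that $a_2\leq a_1/5$. Let $x_0$ be the centroid, and apply \eqref{mass2} with $e$ in the direction of $x_0$. As $F$ has zero mean, we get $11|x_0|\leq|\Omega|^{-1}\int_\Omega|x|$. By Lemma~\ref{var}, $121|x_0|^2\leq 2/\mu_1+|x_0|^2$. The same lemma now gives $\sqrt{\mu_1}\,R\leq\sqrt8+1/\sqrt{60}<2.96$.
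\end{proof}

\section{Reduction to right triangles and the case $I(\Omega)\leq16$}\label{sec-square}

Given a profile and constants $\mu,\lambda,\Lambda>0$ and $\nu\geq0$, we define, for $0<u\leq v$,
\begin{equation}\label{g}
g(u,v):=(a+\nu)u-\mu\,\frac{2b-c}3\,u^3-\mu\,\frac{b+c}3\,uv^2+\lambda-\Lambda J(u,v).
\end{equation}

\begin{proposition}\label{reduction}
Let the profile satisfy \eqref{cond}. Assume that
\begin{equation}\label{disc}
(a+\nu)^2<4\mu(b-2c)\Lambda ,
\end{equation}
and that $g(u,v)\leq0$ for $0<u\leq v\leq2.96/\sqrt\mu$, with strict inequality when $u=v$. Then every convex domain with $\mu_1(\Omega)=\mu$ satisfies
\begin{equation}\label{lin}
\lambda P(\Omega)+2\nu|\Omega|\leq2\pi\Lambda .
\end{equation}
If equality holds, then, for a suitable origin, $\partial\Omega$ is a union of non-overlapping segments, up to a closed set of zero length. Each segment starts at some distance $u$ from the origin, perpendicularly to the radius, and ends at a distance $v>u$ such that $g(u,v)=0$.
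\end{proposition}

\begin{proof}
Take the origin of Lemma~\ref{key}. Write $h=R\cos\beta$ and $|p|=R\sin\beta$ with $\beta\in[0,\pi/2)$, and set
$$
B(R):=(a+\nu)R-\mu bR^3-\Lambda/R .
$$
By \eqref{keyeq} and \eqref{ids},
\begin{equation}\label{lagr}
\lambda P+2\nu|\Omega|-2\pi\Lambda\leq\int_{\partial\Omega}\big(B(R)\cos\beta+\lambda-\mu c\,\rho R^2\sin^2\beta\big)\dd s .
\end{equation}
For all the values taken by $R$ we have
\begin{equation}\label{signs}
B(R)+\lambda=g(R,R)<0,\qquad B(R)+2\mu cR^3<0 .
\end{equation}
The first inequality follows from Lemma~\ref{radius}, and the second from \eqref{disc}.

Let $Z$ be the set of points $y\in\partial\Omega$ at which $y/|y|$ is an outer normal. It is closed, and it contains the points where $R$ is largest or smallest. Almost everywhere on $Z$ we have $\beta=0$, so the integrand in \eqref{lagr} is negative there.

Let $\Gamma$ be a connected component of $\partial\Omega\setminus Z$. The pairs $(y,n)$, with $y\in\Gamma$ and $n$ an outer normal at $y$, form a connected set on which $p\neq0$. Up to a reflection we may assume that $p>0$. Since $\mathrm dR/\mathrm ds=\sin\beta$, the radius increases strictly along $\Gamma$, from a value $u$ to a value $v$.

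Let $\phi$ be the polar angle of $y$ and $\vartheta$ the angle of $n$, so that $p=R\sin(\phi-\vartheta)$. At the initial point of $\Gamma$, which lies in $Z$, the polar angle $\phi_0$ is the angle of a normal. Hence $\phi_0\leq\vartheta<\phi$ on $\Gamma$. So the ray from the origin in the direction $n$ meets $\overline\Gamma$, and
$$
u\leq\rho\leq h=R\cos\beta\qquad\text{on }\Gamma .
$$
The contribution of $\Gamma$ to \eqref{lagr} is therefore at most $\int_u^vj(R,\beta)\dd R$, where
$$
j(R,\beta):=B(R)\cot\beta+\frac{\lambda}{\sin\beta}-\mu c\,uR^2\sin\beta .
$$
The function $j$ is strictly increasing in $\beta$. Indeed, $u\leq R$ and $\cos\beta\sin^2\beta\leq2(1-\cos\beta)$, so \eqref{signs} gives
\begin{align*}
\sin^2\beta\;\partial_\beta j&=-B-\lambda\cos\beta-\mu c\,uR^2\cos\beta\sin^2\beta\\
&\geq-(B+\lambda)\cos\beta-(B+2\mu cR^3)(1-\cos\beta)>0 .
\end{align*}
We may thus replace $\beta$ by its largest possible value $\arccos(u/R)$. This value corresponds to a segment that starts perpendicularly to the radius. Setting $R^2=u^2+s^2$, we bound the contribution of $\Gamma$ by
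$$
\int_0^{\sqrt{v^2-u^2}}\Big((a+\nu)u-\mu bu(u^2+s^2)-\mu c\,us^2+\lambda-\frac{\Lambda u}{u^2+s^2}\Big)\dd s .
$$
By \eqref{J} this integral equals $\sqrt{v^2-u^2}\;g(u,v)\leq0$.

Summing over the components proves \eqref{lin}. In case of equality, $Z$ has zero length, and each component satisfies $g(u,v)=0$ and $h=u$ almost everywhere. It is then a segment of the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{square}]
Rescale $\Omega$ so that $\mu_1(\Omega)=\mu:=\pi^2/4$, and take $G(t)=\sin(\pi t/2)$. Condition \eqref{cond} reads $4/\pi^2\geq5/(4\pi)$, which is true, and
$$
a=\frac{\pi^2}8,\qquad b=\frac14+\frac1{\pi^2},\qquad c=\frac12-\frac4{\pi^2}.
$$
We choose
$$
\lambda=\frac\pi2,\qquad \nu=\frac{\pi^2}8-\frac\pi4,\qquad \Lambda=\frac\pi2+1 .
$$
With these values \eqref{lin} is exactly \eqref{ineqS}. Condition \eqref{disc} holds, since its two sides are $2.82\ldots$ and $4.10\ldots$. With $\kappa:=(\pi^2-4)/16=0.3668\ldots$, we have
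$$
g(u,v)=\frac{\pi^2-\pi}4\,u-\frac12u^3-\kappa uv^2+\frac\pi2-\Big(\frac\pi2+1\Big)J(u,v).
$$

At the point $(1,\sqrt2)$, formulas \eqref{J} give $J=\frac\pi4$, $\partial_uJ=\frac\pi4-1$ and $\sqrt2\,\partial_vJ=1-\frac\pi2$. It follows that $g$ and its gradient vanish at this point. The convex function $J$ lies above its tangent plane. Hence, with $\xi=u-1$ and $\zeta=v-\sqrt2$,
\begin{equation}\label{quad}
-g(u,v)\geq\frac{u+2}2\,\xi^2+2\sqrt2\,\kappa\,\xi\zeta+\kappa u\,\zeta^2 .
\end{equation}
If $u\geq0.6$, then $u(u+2)>4\kappa$, and the right-hand side is a positive definite form in $(\xi,\zeta)$. Now let $u\leq0.6$, so that $\xi<0$. In our range $v\leq5.92/\pi$, that is, $\zeta<0.471$. Therefore
$$
\frac{u+2}2\,|\xi|\geq0.52>2\sqrt2\,\kappa\,\zeta ,
$$
and the right-hand side of \eqref{quad} is again positive. Thus $g<0$ in the whole range except at $(1,\sqrt2)$, and Proposition~\ref{reduction} gives \eqref{ineqS}.

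If equality holds, then every segment in Proposition~\ref{reduction} has $(u,v)=(1,\sqrt2)$ and is seen from the origin under the angle $\pi/4$. So there are eight segments. The two that meet at a point with $R=1$ are collinear, and $\Omega$ is a square. Conversely, the square gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
Suppose that $P^2\leq16|\Omega|$ and $P^2\mu_1\geq16\pi^2$. Then $\sqrt{\mu_1}P\geq4\pi$ and $\mu_1|\Omega|\geq\pi^2$. The left-hand side of \eqref{ineqS} is then at least $\pi^2+2\pi$, so $\Omega$ is a square.
\end{proof}

\section{The case of an arbitrary convex domain}\label{sec-all}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iii)}]
Rescale $\Omega$ so that $\mu_1(\Omega)=\mu:=1$, and take $G(t)=2t-t^2$. Condition \eqref{cond} holds with equality, and
$$
a=\frac43,\qquad b=\frac{11}{30},\qquad c=\frac2{15}.
$$
We choose $\nu=0$, $\lambda=2.9$ and $\Lambda=5.978$, so that \eqref{disc} holds. Inequality \eqref{lin} will give
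$$
P^2\leq4\pi^2(5.978/2.9)^2<17\pi^2 .
$$
It remains to check that, for $0<u\leq v\leq2.96$,
$$
g(u,v)=\frac43u-\frac15u^3-\frac16uv^2+2.9-5.978\,J(u,v)<0 .
$$

Let $J_0$, $J_u$, $J_v$ be the values of $J$ and of its partial derivatives at $(\frac12,1)$. By the Cauchy--Schwarz inequality,
$$
J_0^2\leq J(u,v)\int_0^\infty\frac{u+v\cosh t}{(\frac12+\cosh t)^2}\dd t=-J(u,v)\,(uJ_u+vJ_v).
$$
From \eqref{J} we find $J_0=2\pi/(3\sqrt3)$, $-J_u/J_0^2=0.3605\ldots$ and $-J_v/J_0^2=0.6467\ldots$. Hence
$$
J(u,v)\geq\frac1\ell,\qquad \ell:=0.361\,u+0.647\,v .
$$
In our range $\ell<2.984<\Lambda/2$, so that
$$
\frac\Lambda\ell=\Lambda-\frac\Lambda4\ell+\frac{\Lambda}{4\ell}(\ell-2)^2\geq\Lambda-\frac\Lambda4\ell+\frac12(\ell-2)^2 .
$$
Expanding, and rounding each coefficient downwards, we get $-g\geq H$, where
\begin{equation}\label{H}
\begin{split}
H(u,v):={}&\Big(0.2093+\frac u6\Big)v^2-(2.261-0.2335\,u)\,v\\
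&+5.078-2.595\,u+0.065\,u^2+0.2\,u^3 .
\end{split}
\end{equation}
In Appendix~\ref{appA} we verify that $H>0$ for $u\geq0$ and $v\leq2.96$.
\end{proof}

\begin{remark}
For the equilateral triangle with the origin at its center, \eqref{keyeq} with this profile reads $P^2\mu_1\leq2160/13\simeq16.83\,\pi^2$. So little has been lost after Lemma~\ref{key}, and the triangle calls for other test functions.
\end{remark}

\section{The case $I(\Omega)\geq12\sqrt3$}\label{sec-tri}

This section is devoted to Theorem~\ref{triangle}. We first deduce from it the remaining part of the main result.

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)}]
By \eqref{Pr}, the assumption $P^2\geq12\sqrt3\,|\Omega|$ implies $|\Omega|\geq3\sqrt3\,r^2$. Then \eqref{ineqT} and \eqref{Pr} give \eqref{ineq}. Equality requires equality in both. The only rectangles with $Pr=2|\Omega|$ are squares, which the assumption excludes.
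\end{proof}

From now on $r(\Omega)=1$ and $A:=|\Omega|\geq3\sqrt3$, and we assume that
\begin{equation}\label{hyp}
\mu_1(\Omega)\geq\frac{4\pi^2}{A^2}.
\end{equation}
Rectangles and equilateral triangles satisfy \eqref{hyp} with equality. To prove Theorem~\ref{triangle}, it suffices to show that $\Omega$ is one of them.

The center of a largest inscribed disk lies in the convex hull of the points where this disk touches $\partial\Omega$. If two of these points are antipodal, then $w(\Omega)=2$, and $\Omega$ is a rectangle by \eqref{width}. Otherwise, the tangents at three of them bound a triangle $T\supset\Omega$ whose incircle is the boundary of this disk.

Let $\alpha_1\leq\alpha_2\leq\alpha_3$ be the angles of $T$. The radii to the three contact points cut $T$ into three kites, of areas $\cot(\alpha_j/2)$. Let $A_j$ be the area of the part of $\Omega$ in the $j$-th kite. Then
\begin{equation}\label{Aj}
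A_1+A_2+A_3=A,\qquad A_j\leq\cot(\alpha_j/2).
\end{equation}

\subsection*{1st step: comparison with annular sectors}

\begin{lemma}\label{wedge}
Fix $j$, write $\alpha=\alpha_j$, and define $\eta\in(0,1]$ by
\begin{equation}\label{eta}
\frac A4\Big(\eta+\frac1\eta\Big)=\frac A2+\cot\frac\alpha2-A_j .
\end{equation}
Then
$$
\mu_1(\Omega)\leq\frac{\pi^2\alpha}{2A}\,X(\eta),\qquad\text{where }X(\eta):=\frac1\eta+0.41\,\eta+0.1\,\eta^3 .
$$
\end{lemma}

\begin{proof}
Put the origin at the vertex. The two adjacent contact points are at distance $t_*=\cot(\alpha/2)$ from it, and $\e:=\cot(\alpha/2)-A_j$ is the area of the part of the kite outside $\Omega$. Let $m(t):=|\Omega\cap\{|x|<t\}|$. Then $m'(t)=t\,\omega(t)$, where $\omega(t)\leq\alpha$ is the angular measure of $\Omega\cap\{|x|=t\}$. We claim that
\begin{equation}\label{growth}
m(t)+\e\geq\tfrac12\,\omega(t)\,t^2\qquad\text{for all }t>0.
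\end{equation}
For $t\leq t_*$, the sector of angle $\alpha$ and radius $t$ lies in the kite, so $m(t)+\e\geq\alpha t^2/2$. The circular arc that bounds the sector of radius $t_*$ lies in the inscribed disk. By convexity, $\omega$ is therefore nonincreasing on $[t_*,\infty)$. For $t\geq t_*$ this gives $m(t)+\e\geq\frac12\alpha t_*^2+\frac12\omega(t)(t^2-t_*^2)$, which proves \eqref{growth}.

By \eqref{growth} we have $m'^2\leq2\alpha(m+\e)$, so the function
$$
\psi(x):=\sqrt{2(m(|x|)+\e)/\alpha}
$$
is $1$-Lipschitz. It sends the area measure of $\Omega$ to the measure $\alpha t\dd t$ on $(R_1,R_2)$, where $R_1^2=2\e/\alpha$ and $R_2^2=2(A+\e)/\alpha$. With $L:=R_2-R_1$, formula \eqref{eta} gives $\eta=L/(R_1+R_2)$, and $L^2=2A\eta/\alpha$.

Write $t=\frac{L}{2\eta}(1+\eta\sigma)$ with $\sigma\in[-1,1]$. Let $f$ be the function on $(R_1,R_2)$ with $f'=q:=\cos(\pi\sigma/2)$ and $\int f\,t\dd t=0$. Since $q$ vanishes at both endpoints,
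$$
\Big(\int q^2\,t\dd t\Big)^2=\Big(\int f\,(tq)'\dd t\Big)^2\leq\int f^2\,t\dd t\int\Big(tq'^2+\frac{q^2}t\Big)\dd t .
$$
Using $f\circ\psi$ as a test function, we get
$$
\mu_1\leq\frac{\int(tq'^2+q^2/t)\dd t}{\int q^2\,t\dd t}=\frac{\pi^2}{L^2}+\frac{4\eta^2}{L^2}\int_{-1}^1\frac{\cos^2(\pi\sigma/2)}{1-\eta^2\sigma^2}\dd\sigma .
$$
As $\cos(\pi\sigma/2)\leq1-\sigma^2$, the last integral is at most
$$
1+\eta^2\int_{-1}^1\sigma^2\cos\frac{\pi\sigma}2\dd\sigma=1+\Big(\frac4\pi-\frac{32}{\pi^3}\Big)\eta^2\leq1+0.242\,\eta^2 .
$$
Hence $\mu_1\leq\pi^2L^{-2}(1+0.41\eta^2+0.1\eta^4)$, as claimed.
\end{proof}

Together with \eqref{hyp}, this bounds the area available near an acute vertex. The elementary proof of the next lemma is in Appendix~\ref{appB}.

\begin{lemma}\label{lines}
If $\alpha_j\leq\pi/2$, then $A_j\leq\frac A2-0.66\,\alpha_j$. If $\alpha_j\leq1.545$, then also $A_j\leq\frac A2-\alpha_j+\frac14$.
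\end{lemma}

\subsection*{2nd step: the triangle $T$ is almost equilateral}

\begin{lemma}\label{almost}
We have $\alpha_1>0.89$ and $|T|<5.32$.
\end{lemma}

\begin{proof}
Let $\sigma:=(\alpha_1+\alpha_2)/2$, so that $A_3\leq\tan\sigma$. Note that $\alpha_2<\pi/2$, and that $\tan0.8<1.03$ and $\tan0.94<1.37$.

If $\sigma\leq0.8$, then \eqref{Aj} and the first bound of Lemma~\ref{lines} give $1.32\,\sigma\leq\tan\sigma$. This is false on $(0,0.8]$, by convexity of the tangent.

If $0.8\leq\sigma\leq0.94$, then $\alpha_2\leq\alpha_3\leq\pi-1.6<1.545$, and the second bound gives $2\sigma-\frac12\leq\tan\sigma$. This is false at both endpoints, hence on the whole interval. Therefore $\sigma>0.94$.

Suppose now that $\alpha_1\leq0.89$, and set $\alpha':=1.88-\alpha_1$. Then
$$
0.99\leq\alpha'\leq\alpha_2\leq\alpha_3\leq\pi-1.88,\qquad \alpha'+(\pi-1.88)=\alpha_2+\alpha_3 .
$$
By convexity of $\alpha\mapsto\cot(\alpha/2)$, we get $A_2+A_3\leq\cot(\alpha'/2)+\tan0.94$. The function $\alpha+\cot(\alpha/2)$ decreases on $(0,\pi/2)$, so
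$$
\alpha'+\cot\frac{\alpha'}2\leq0.99+\cot0.495<2.843<\frac A2+\frac14 .
$$
Adding the second bound of Lemma~\ref{lines} for $A_1$, we obtain $A\leq A-1.38+\tan0.94<A$, a contradiction.

Thus $\alpha_1>0.89$ and $\alpha_1+\alpha_2>1.88$. So the angles of $T$ are majorized by $(0.89,\,0.99,\,\pi-1.88)$, and by convexity
$$
|T|=\sum_j\cot\frac{\alpha_j}2\leq\cot0.445+\cot0.495+\tan0.94<5.32 .\qedhere
$$
\end{proof}

\subsection*{3rd step: the eigenfunctions of the equilateral triangle}

On the triangle $T_0$ with vertices $(\pm\frac12,0)$ and $(0,\frac{\sqrt3}2)$, consider
$$
\Phi(x):=e^{4\pi ix_1/3}-2\cos(2\pi x_2/\sqrt3)\,e^{-2\pi ix_1/3}.
$$
We use the following facts (see \cite{LS} or \cite{DS}). The functions $f_\gamma:=\operatorname{Re}(e^{i\gamma}\Phi)$ are eigenfunctions for $\mu_1(T_0)=4\pi^2/(3\sqrt3\,|T_0|)$. A rotation of $T_0$ by $2\pi/3$ multiplies $\Phi$ by a primitive cube root of unity. One has $\int_{T_0}f_\gamma^2=\frac32|T_0|$. Finally, $f=\operatorname{Im}\Phi$ satisfies
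$$
\int_{T_0}\big((\partial_1f)^2-(\partial_2f)^2\big)=\frac{243}{32\pi^2}\int_{T_0}|\nabla f|^2,\qquad\text{and }\frac{243}{32\pi^2}>\frac34 .
$$

Let $\partial=\partial_1-i\partial_2$. By the rotational symmetry, $\int_{T_0}|\nabla f_\gamma|^2$ does not depend on $\gamma$, and only one of the three terms in the expansion of $(\partial f_\gamma)^2$ has a nonzero integral. So $\int_{T_0}(\partial f_\gamma)^2$ is a constant multiple of $e^{2i\gamma}$ or of $e^{-2i\gamma}$. Consequently, for every orthonormal basis $(e,e')$ there is a $\gamma$ such that
\begin{equation}\label{aniso}
\int_{T_0}\big((\partial_ef_\gamma)^2-(\partial_{e'}f_\gamma)^2\big)\geq\frac34\int_{T_0}|\nabla f_\gamma|^2 .
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{triangle}]
Let $\ell_j$ be the sides of $T$. Since $P(T)=2|T|$, the numbers
$$
z:=\frac{|T|}{3\sqrt3}=\frac{P^2(T)}{12\sqrt3\,|T|},\qquad C:=\frac{\ell_1^2+\ell_2^2+\ell_3^2}{4\sqrt3\,|T|}=\frac1{\sqrt3}\sum_j\cot\alpha_j
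$$
satisfy $1\leq z\leq C$. By Lemma~\ref{almost}, $z<1.024$ and $C\leq\sqrt3\cot0.89<1.5$.

The triangle $T$ is obtained from $T_0$ by a similarity followed by a linear map of determinant one. The squares of the singular values of this map are $C\pm\sqrt{C^2-1}$. Apply \eqref{aniso} with $e$ the most stretched direction, and transplant $f_\gamma$ to $T$. We obtain a function $f$ on $T$ with zero mean, with $|f|\leq3$ and $\int_Tf^2=\frac32|T|$, such that
$$
\frac{\int_T|\nabla f|^2}{\int_Tf^2}\leq\frac{4\pi^2}{3\sqrt3\,|T|}\Big(C-\frac34\sqrt{C^2-1}\Big)\leq\frac{4\pi^2}{3\sqrt3\,|T|}\Big(z-\frac34\sqrt{z^2-1}\Big).
$$
In the last step we used that $C-\frac34\sqrt{C^2-1}$ decreases on $[1,1.5]$.

Write $A=(1-\e)|T|$. Since $A\geq3\sqrt3$, we have $0\leq\e\leq1-1/z<1/7$. The set $T\setminus\Omega$ has area $\e|T|$, so
$$
\int_\Omega f^2-\frac1A\Big(\int_\Omega f\Big)^2\geq\Big(1-6\e-\frac{6\e^2}{1-\e}\Big)\int_Tf^2=\frac{1-7\e}{1-\e}\int_Tf^2 .
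$$
The function $(1-\e)^3/(1-7\e)$ is increasing on $[0,1/7)$. Hence
$$
\frac{\mu_1(\Omega)A^2}{4\pi^2}\leq z\Big(z-\frac34\sqrt{z^2-1}\Big)\frac{(1-\e)^3}{1-7\e}\leq\frac{z-\frac34\sqrt{z^2-1}}{z(7-6z)} .
$$
By \eqref{hyp} the left-hand side is at least $1$, which gives $6z(z-1)\geq\frac34\sqrt{z^2-1}$. If $z>1$, this means $64z^2(z-1)\geq z+1$, which is false for $z<1.024$. Therefore $z=1$ and $\e=0$, that is, $\Omega=T$ is equilateral.
\end{proof}

\appendix

\section{Positivity of the polynomial \eqref{H}}\label{appA}

Let first $0\leq u\leq0.8$. For $v\leq2.96$ we have $\partial_vH\leq2.029-2.074<0$, so
$$
H(u,v)\geq H(u,2.96)\geq0.2\,u^3+0.065\,u^2-0.4436\,u+0.2192 .
$$
The last function is convex. At $u=0.75$ its value exceeds $0.007$ and its slope is $-0.0086$. It is therefore positive on $[0,0.8]$.

Now let $u=1.2+s$ with $s\geq-0.4$. We show that the discriminant of $H$, as a polynomial in $v$, is negative. Its opposite is
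\begin{align*}
\Delta={}&\big(1.6372+\tfrac23s\big)\big(2.4032-1.575\,s+0.785\,s^2+0.2\,s^3\big)\\
&-(1.9808-0.2335\,s)^2\\
={}&0.01095-0.05142\,s+0.18068\,s^2+0.85077\,s^3+\tfrac2{15}s^4,
\end{align*}
where the coefficients in the last line are correct to within $10^{-5}$. For $s\geq0$,
$$
\Delta\geq0.0109-0.052\,s+0.18\,s^2>0 .
$$
For $s=-t$ with $0<t\leq0.4$,
$$
\Delta\geq0.0109+0.051\,t+0.18\,t^2-0.851\,t^3 .
$$
The right-hand side is positive at $t=0.4$, and its quotient by $t^3$ is decreasing. It is therefore positive on $(0,0.4]$.

\section{Proof of Lemma~\ref{lines}}\label{appB}

Write $\alpha=\alpha_j$ and $X=X(\eta)$. By Lemma~\ref{wedge} and \eqref{hyp}, we have $\alpha\geq8/(AX)$. Let $m=0.66$ for the first assertion and $m=1$ for the second. In both cases the function $t\mapsto\frac2t+(m-\frac16)t$ is decreasing on $(0,\alpha]$. Since $\cot\frac\alpha2\leq\frac2\alpha-\frac\alpha6$, we get
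$$
\cot\frac\alpha2+m\alpha\leq\frac{AX}4+\Big(m-\frac16\Big)\frac8{AX}.
$$
Together with \eqref{eta} and $A\geq3\sqrt3$, this gives
$$
A_j-\frac A2+m\alpha\leq E:=\Big(m-\frac16\Big)\frac8{3\sqrt3\,X}-\frac{3\sqrt3}4\big(0.59\,\eta-0.1\,\eta^3\big).
$$

Let $m=0.66$. On $(0,1]$ we have
$$
(0.59\,\eta-0.1\,\eta^3)\,X=0.59+0.1419\,\eta^2+0.018\,\eta^4-0.01\,\eta^6\geq0.59 .
$$
As $\frac{32}{27}(0.66-\frac16)<0.59$, it follows that $E\leq0$.

Let $m=1$. On $(0,1]$ we have
$$
(\eta-0.41\,\eta^3+0.08\,\eta^5)\,X=1+\eta^4\big(0.0119-0.0082\,\eta^2+0.008\,\eta^4\big)\geq1 .
$$
Using this to bound $1/X$, we obtain
$$
E\leq0.517\,\eta-0.396\,\eta^3+0.103\,\eta^5 .
$$
The maximum of this polynomial on $[0,1]$ is attained at $\eta^2=0.582\ldots$ and equals $0.245\ldots$. Hence $E<\frac14$. \qed

\end{document}
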